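\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Proj}{\mathbb P}
\DeclareMathOperator{\symm}{Symm}
\DeclareMathOperator{\End}{End}

\title[A short proof of non-genericity]%
{A short proof of the non-genericity of variations of Hodge structure for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D07}

\begin{document}

\begin{abstract}
We give a short proof of Allaud's theorem that the infinitesimal variations of Hodge structure of smooth hypersurfaces of dimension $n\geq 3$ and degree $d\geq n+3$ are not generic among the integral elements of the Griffiths system. We attach to each integral element a system of linear equations, that of Donagi's symmetrizers for its action on $H^{n,0}$. For a hypersurface the system has a non-zero solution, because the Jacobian ring is commutative. For an integral element built from two matrices with invertible commutator, it has none.
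\end{abstract}

\maketitle

The purpose of this note is to simplify the proof of the following result of Allaud \cite{allaud}.

\begin{thm}\label{thm_main}
Let $n\geq 3$ and $d\geq n+3$. Inside the variety of integral elements of the Griffiths transversality system, there is a proper closed subvariety which contains the infinitesimal variation of Hodge structure of every smooth hypersurface of dimension $n$ and degree $d$.
\end{thm}

The original proof works with the symmetrizers of the composition map
\[
E^0\times\hom(H^{n-1,1},H^{n-2,2})\longrightarrow\hom(H^{n,0},H^{n-2,2}),
\]
where $E^0\subset\hom(H^{n,0},H^{n-1,1})$. It relates them to the fibers of a projection to a Grassmannian. It then shows, starting from a lemma in Allaud's thesis, that they vanish for generic $E^0$ of dimension at least $3\lceil h^{n-1,1}/h^{n,0}\rceil$. Finally it checks this bound for hypersurfaces by estimating binomial coefficients. Allaud and Fernandez \cite{AF} applied the same criterion to toric hypersurfaces and complete intersections of sufficiently high degree.

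We use instead the symmetrizers of the evaluation map $H^{n,0}\times E\to H^{n-1,1}$ of an integral element $E$. These are the ones Donagi introduced for the generic Torelli problem \cite{donagi}. We do not need his symmetrizer lemma, only the evident fact that multiplication by a polynomial is a symmetrizer. With this choice, the generic vanishing comes down to one commutator. The bound to be checked becomes $\dim E\leq h^{n-1,1}$, which holds because the Hilbert function of the Jacobian ring is unimodal. The fibers of the projection play no role.

Section~\ref{sec_def} defines the subvariety. Section~\ref{sec_rank} constructs an integral element outside it, under numerical conditions which are verified in Section~\ref{sec_ineq}. Section~\ref{sec_thm} concludes. The only results quoted without proof are the classical facts (a) and (b) on Jacobian rings stated in Section~\ref{sec_ineq}, on which \cite{allaud} also relies.

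\section{Integral elements of the Griffiths system and their symmetrizers}\label{sec_def}

Let $H=\bigoplus_{p+q=n}H^{p,q}$ be the complex vector space of a Hodge structure of weight $n$ with polarization $Q$. Thus $Q$ is non-degenerate and $(-1)^n$-symmetric, and $H^{p,q}$ is orthogonal to every summand except $H^{q,p}$. We write
\[
A=H^{n,0},\qquad B=H^{n-1,1}.
\]
For $\alpha\in\End(H)$ define the adjoint $\alpha^*$ by $Q(\alpha x,y)=Q(x,\alpha^*y)$, so that $\alpha^{**}=\alpha$. The horizontal tangent space to the period domain is
\[
V=\mathfrak g^{-1,1}=\{\alpha\in\End(H)\mid \alpha^*=-\alpha,\ \alpha(H^{p,q})\subset H^{p-1,q+1}\text{ for all }p,q\}.
\]

\begin{defn}
An \emph{integral element} is a subspace of $V$ whose elements commute with one another. Those of dimension $k$ form a closed subvariety $V_k$ of the Grassmannian $G(k,V)$.
\end{defn}

As in \cite{allaud}, varieties are not assumed irreducible, and a closed subvariety of $V_k$ is \emph{proper} if it is not all of $V_k$.

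\begin{defn}
Let $E\subset V$ be a subspace. The space of \emph{symmetrizers} of the evaluation map $A\times E\to B$ is
\[
\symm(E)=\{q\in\hom(A,E)\mid q(u)v=q(v)u\text{ for all }u,v\in A\}.
\]
We set $Z_k=\{E\in V_k\mid\symm(E)\neq0\}$.
\end{defn}

\begin{prop}\label{prop_closed}
The set $Z_k$ is Zariski closed in $V_k$.
\end{prop}

\begin{proof}
The space $\symm(E)$ is the kernel of
\[
\hom(A,E)\longrightarrow\hom(\Lambda^2A,B),\qquad q\longmapsto\bigl(u\wedge v\mapsto q(u)v-q(v)u\bigr).
\]
As $E$ varies these maps form a morphism of algebraic vector bundles on $V_k$. The set $Z_k$ is defined by the vanishing of its minors of size $k\dim A$.
\end{proof}

\section{Symmetrizer equations of maximal rank}\label{sec_rank}

We begin with a way of producing integral elements which is also used in \cite{allaud}.

\begin{lemma}\label{lem_lift}
If $n\geq3$, there is a linear map $\hom(A,B)\to V$, $\alpha\mapsto\hat\alpha$, such that $\hat\alpha|_A=\alpha$ and $\hat\alpha\hat\beta=0$ for all $\alpha,\beta$.
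\end{lemma}

\begin{proof}
Extend $\alpha$ by zero on the other Hodge summands and put $\hat\alpha=\alpha-\alpha^*$. The adjoint $\alpha^*$ sends $H^{1,n-1}$ to $H^{0,n}$ and kills the other summands, so $\hat\alpha\in V$ and $\hat\alpha|_A=\alpha$. The image of $\hat\beta$ lies in $H^{n-1,1}\oplus H^{0,n}$. Since $n\geq3$, neither of these summands is $H^{n,0}$ or $H^{1,n-1}$, so $\hat\alpha$ kills both.
\end{proof}

\begin{prop}\label{prop_example}
If $n\geq3$, $\dim A\geq3$ and $2\leq k\leq\dim B$, then $Z_k\neq V_k$.
\end{prop}

\begin{proof}
Let $u_1,\dots,u_a$ be a basis of $A$ and let $b=\dim B$. Choose $M_1,\dots,M_a\in\End(B)$ such that $M_1$ is the identity and $M_3M_2-M_2M_3$ is invertible. For instance, take a basis $(v_s)_{s\in\Z/b\Z}$ of $B$ and a $b$-th root of unity $\zeta\neq1$, and put
\[
M_2v_s=v_{s+1},\qquad M_3v_s=\zeta^sv_s.
\]
Then $M_3M_2-M_2M_3=(\zeta-1)M_2M_3$ is invertible.

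For $w\in B$ define $\alpha_w\in\hom(A,B)$ by $\alpha_w(u_i)=M_iw$. Fix a subspace $W\subset B$ of dimension $k$ and let
\[
E=\{\hat\alpha_w\mid w\in W\}.
\]
This is an integral element by Lemma~\ref{lem_lift}, and it has dimension $k$ because $\hat\alpha_w(u_1)=w$.

Let $q\in\symm(E)$ and write $q(u_i)=\hat\alpha_{w_i}$. The symmetrizer equations are
\[
M_jw_i=M_iw_j\qquad(1\leq i,j\leq a).
\]
Taking $j=1$ gives $w_i=M_iw_1$ for all $i$. Taking $(i,j)=(2,3)$ then gives $M_3M_2w_1=M_2M_3w_1$. Hence $w_1=0$, all the $w_i$ vanish, and $q=0$. So $E\notin Z_k$.
\end{proof}

\begin{rem*}
This reduction of a skew-symmetric linear system to a commutator is borrowed from the theory of tensor rank. It is the computation behind Strassen's equations \cite{strassen}, in the form given to them by Ottaviani; see \cite{LO}.
\end{rem*}

\section{Inequalities for the variations of hypersurfaces}\label{sec_ineq}

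Let $X=\{f=0\}\subset\Proj^{n+1}$ be a smooth hypersurface of dimension $n\geq3$ and degree $d\geq n+3$, and let $H$ be its primitive cohomology in degree $n$. The \emph{infinitesimal variation of Hodge structure} of $X$ is the integral element $T\subset V$ given by the image of the differential at $f$ of the period map of the family of all smooth hypersurfaces of degree $d$. Let
\[
R=\bigoplus_jR^j=\C[x_1,\dots,x_{n+2}]\big/(\partial f/\partial x_1,\dots,\partial f/\partial x_{n+2})
\]
be the Jacobian ring, and put $e=d-n-2$ and $\sigma=(n+2)(d-2)$. We use two standard facts, for which one may consult \cite[Chapter 6]{voisin}.

\begin{enumerate}
\item[(a)] (Residues, \cite{griffiths,CG}.) The differential of the period map induces a linear surjection $\delta:R^d\to T$. There are isomorphisms $A\cong R^e$ and $B\cong R^{d+e}$ under which $\delta(P)u=Pu$ for all $P\in R^d$ and $u\in R^e$.
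\item[(b)] The partial derivatives of $f$ form a regular sequence. Consequently
\[
\sum_j(\dim R^j)\,t^j=(1+t+\dots+t^{d-2})^{n+2},
\]
and (Macaulay's theorem) the multiplication map $R^i\to\hom(R^j,R^{i+j})$ is injective whenever $i,j\geq0$ and $i+j\leq\sigma$.
\end{enumerate}

The non-zero constant which usually appears in (a) has been absorbed into the isomorphism $B\cong R^{d+e}$.

\begin{prop}\label{prop_ineq}
The map $\delta:R^d\to T$ is an isomorphism, and
\[
n+2\leq\dim A\leq\dim T\leq\dim B.
\]
\end{prop}

\begin{proof}
Since $\sigma-2(d+e)=(n-2)d>0$, we have
\[
1\leq e\leq d\leq d+e\leq\sigma/2.
\]
So $\delta$ is injective by (a) and Macaulay's theorem. The four numbers to be compared are then the dimensions of $R^1$, $R^e$, $R^d$ and $R^{d+e}$, and it suffices to know that $\dim R^j$ is non-decreasing for $j\leq\sigma/2$.

This unimodality is well known (see \cite{stanley}), and we recall the argument. Suppose that the coefficient $c_j$, $j\in\Z$, of a polynomial is a non-increasing function of $|j-\mu|$, where $2\mu\in\Z$. Its product with $1+t+\dots+t^m$ has coefficients $c'_j=c_j+\dots+c_{j-m}$, which are symmetric about $\mu'=\mu+m/2$. For $j\leq\mu'$ we have $|j-\mu|\leq|j-m-1-\mu|$, hence $c'_j-c'_{j-1}=c_j-c_{j-m-1}\geq0$. So $c'_j$ is a non-increasing function of $|j-\mu'|$. Now start from the polynomial $1$ and apply this $n+2$ times with $m=d-2$.
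\end{proof}

\section{The non-genericity theorem}\label{sec_thm}

By (b), the number $k=\dim R^d$ depends only on $n$ and $d$. To view the variations of all the hypersurfaces in a single variety $V_k$, one identifies their primitive cohomologies with a fixed $H$ by choosing Hodge frames. These identifications preserve $Q$ and the Hodge decomposition, so membership in $Z_k$ does not depend on the choices. Here is Theorem~\ref{thm_main}, with the subvariety made explicit.

\begin{thm}
Let $n\geq3$, $d\geq n+3$ and $k=\dim R^d$. Then $Z_k$ is a proper closed subvariety of $V_k$, and it contains the infinitesimal variation of Hodge structure $T$ of every smooth hypersurface of dimension $n$ and degree $d$.
\end{thm}

\begin{proof}
The set $Z_k$ is closed by Proposition~\ref{prop_closed}. Proposition~\ref{prop_ineq} shows that $T\in V_k$ and that $5\leq\dim A\leq k\leq\dim B$, so $Z_k\neq V_k$ by Proposition~\ref{prop_example}.

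It remains to find a non-zero symmetrizer of $T$. As $R^d\neq0$, some monomial of degree $d$ is non-zero in $R$. Factor it as $Pu_0$, with $P$ of degree $n+2$ and $u_0$ of degree $e$, and define
\[
q:A\cong R^e\longrightarrow T,\qquad q(u)=\delta(Pu).
\]
By (a), $q(u)v=Puv=q(v)u$ for all $u,v\in A$. Moreover $q(u_0)\neq0$ because $\delta$ is injective. Hence $T\in Z_k$.
\end{proof}

\begin{rem*}
The proof in \cite{allaud} shows in addition that the restrictions $T|_A$ lie in a proper closed subvariety of the irreducible variety $G(k,\hom(A,B))$. So does the proof above. The definition of $\symm$ and the proof of Proposition~\ref{prop_closed} apply unchanged to subspaces of $\hom(A,B)$. The space $T|_A$ has dimension $k$ by (b) and has a non-zero symmetrizer, while $\{\alpha_w\mid w\in W\}$ has none.
\end{rem*}

\end{document}
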